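\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}

\title{Every graph with no $K_t$ minor and no induced $2P_3$\\ is $\lceil 3(t-1)/2\rceil$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger's conjecture is now known to be false, and the natural candidate to replace it is Steiner's
conjecture that every $K_t$-minor-free graph is $\lceil 3(t-1)/2\rceil$-colorable.  We prove Steiner's conjecture for all graphs
with no induced $2P_3$, and thus for all graphs of independence number at most three.
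For the latter graphs, it suffices to exclude $K_t$ as an odd minor.  The constant $3/2$ is optimal in both results.
They follow from a stronger statement: Hadwiger's bound of $t-1$ colors holds for these graphs after deleting
at most $\lceil (t-1)/2\rceil$ pairs of non-adjacent vertices.
\end{abstract}

\section{Introduction and main result}

Let $h(G)$ denote the order of the largest clique minor of a graph $G$.  Hadwiger~\cite{hadwiger} conjectured that $\chi(G)\le h(G)$,
that is, that $K_t$-minor-free graphs are $(t-1)$-colorable.  This is true for $t\le 6$~\cite{RST}.  The case $t=7$ is open,
but six colors suffice when slightly smaller minors are excluded.  Dvo\v{r}\'ak, Norin, and Rahman~\cite{DNR} proved this for $K_7$ minus two independent
edges, and Kawarabayashi and Simon~\cite{KSimon} and Erginsoy~\cite{Erginsoy} then proved it for $K_7$ minus one edge.

For large $t$, the question has recently changed.  OpenAI~\cite{OpenAI} disproved Hadwiger's conjecture.  Ryan (see~\cite[Section~1.1]{PW}) adjusted their construction to give,
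for every $\varepsilon>0$, graphs $G$ of independence number two with $h(G)$ arbitrarily large and
\begin{equation}\label{eq:lower}
\chi(G)\ge \bigl(\tfrac32-\varepsilon\bigr)h(G).
\end{equation}
On the other hand, Norin and Steiner~\cite{NS} proved that $\chi(G)=O(h(G))$, and Postle and Wood~\cite{PW} obtained $\chi(G)\le 30h(G)$.
Thus, what remains of Hadwiger's problem is to find the right constant.  A conjecture of Steiner, which predates the counterexamples and was stated more generally for hypergraphs,
predicts that \eqref{eq:lower} is the truth.

\begin{conjecture}[Steiner~\cite{Steiner}]\label{conj:steiner}
Every $K_t$-minor-free graph is $\lceil 3(t-1)/2\rceil$-colorable.
\end{conjecture}

The conjecture holds for graphs of independence number two~\cite{BKT}, and more generally for claw-free graphs, by a theorem of Chudnovsky and Fradkin~\cite{CF}.
As far as we know, it was open for graphs of independence number three.  We settle this case, as a part of a result which does not restrict the independence number.
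Let $2P_3$ be the disjoint union of two paths with three vertices each.  A graph is \emph{$2P_3$-free} if it has no induced subgraph isomorphic to $2P_3$.

\begin{theorem}\label{thm:main}
Every $K_t$-minor-free $2P_3$-free graph is $\lceil 3(t-1)/2\rceil$-colorable.
\end{theorem}

Since $2P_3$ has an independent set of size four, Theorem~\ref{thm:main} applies to all graphs $G$ with $\alpha(G)\le 3$.
In particular, it applies to the graphs satisfying~\eqref{eq:lower}, and thus the constant $3/2$ cannot be improved.
When $\alpha(G)\le 3$, we can moreover weaken the assumption on minors (odd minors are defined in Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:odd}
Every graph of independence number at most three with no odd $K_t$ minor is $\lceil 3(t-1)/2\rceil$-colorable.
\end{theorem}

This matches the ratio attained by K\"uhn, Sauermann, Steiner, and Wigderson~\cite{KSSW} in their disproof of the odd variant of Hadwiger's conjecture.

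To see where the difficulty lies, let us recall the argument for independence number two.  It only counts vertices, using the following inequality.

\begin{theorem}[B\"ohme, Kostochka, and Thomason~\cite{BKT}]\label{thm:BKT}
Every graph $G$ satisfies $4\chi(G)\le 3h(G)+|V(G)|$.
\end{theorem}

If $\alpha(G)=2$, then $|V(G)|\le 3h(G)$ by a theorem of Duchet and Meyniel~\cite{DM}, and thus $\chi(G)\le \tfrac32h(G)$.
If $\alpha(G)=3$, then $|V(G)|\le 4h(G)$, see~\cite{KPT,KSong}, which only gives $\chi(G)\le\tfrac74h(G)$.  This bound on the number of vertices is asymptotically tight,
as shown by the disjoint union of a graph satisfying~\eqref{eq:lower} and a clique of size $h(G)$.  For $2P_3$-free graphs, the number of vertices is not bounded in terms of $h(G)$ at all.
Hence, we need to construct the coloring directly.  What we actually prove is that the failure of Hadwiger's conjecture in these graphs is caused by at most $t$ vertices.

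\begin{theorem}\label{thm:delete}
Let $G$ be a graph such that either
\begin{itemize}
\item[(i)] $G$ is $2P_3$-free and has no $K_t$ minor, or
\item[(ii)] $\alpha(G)\le 3$ and $G$ has no odd $K_t$ minor.
\end{itemize}
Then there exists a set $W\subseteq V(G)$ which is the union of at most $\lceil (t-1)/2\rceil$ pairs of non-adjacent vertices, such that $G-W$ is $(t-1)$-colorable.
\end{theorem}

Giving each of the pairs its own color, we obtain Theorems~\ref{thm:main} and~\ref{thm:odd}.

The proof starts from a packing of induced three-vertex paths, called seagulls.  This is the usual first step for graphs of small independence number~\cite{DM,KPT,CS}.
In a $2P_3$-free graph, disjoint seagulls form a clique minor.  We give the two ends of each seagull a private color, and we put the centers in $W$.
For this to be affordable, the centers have to come in non-adjacent pairs.  Thus, we cannot take a maximal packing, and the rest of the graph can still contain many seagulls.
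The main point is that the rest can nevertheless be colored \emph{without any loss}, by reusing the colors of the ends.
Different cliques of the rest compete for these colors, and we distribute the colors as evenly as possible.
If a clique receives too few of them, then each color lost to a competitor yields one additional branch set of a clique minor, in which a vertex of the competitor serves as a connector.

Let us be explicit about the limits of this work.  We do not prove Conjecture~\ref{conj:steiner} in general, and our results say nothing new about the case $t=7$ of Hadwiger's conjecture.
Already for independence number four, two disjoint seagulls need not be joined by an edge, and a further idea is needed.

The paper is organized as follows.  Section~\ref{sec:prelim} contains the definitions.  In Section~\ref{sec:packing}, we choose the packing of seagulls.
Section~\ref{sec:slots} contains the main lemma, on distributing the colors.  Both of these sections are independent of the assumptions of Theorem~\ref{thm:delete}.
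We prove the two cases of that theorem in Sections~\ref{sec:coloring} and~\ref{sec:odd}.  The only outside result used in the proofs is Menger's theorem.

\subsection{AI usage}

The results and the text of this paper were produced by an AI system.  The proofs do not rely on computation, and they have not been formally verified.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.  A \emph{clique} is a possibly empty set of pairwise adjacent vertices.
Two disjoint sets of vertices \emph{touch} if some edge has one end in each of them.
A \emph{model} of $K_k$ in $G$ is a family of $k$ pairwise disjoint and pairwise touching non-empty sets of vertices, the \emph{branch sets}, each inducing a connected subgraph.
The graph $G$ has a $K_k$ minor if and only if it contains such a model.
An \emph{odd model} of $K_k$ consists of $k$ pairwise vertex-disjoint trees in $G$, with their vertices colored red and blue, so that
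each edge of each tree has ends of different colors, and any two of the trees are joined by an edge of $G$ whose ends have the same color.
The graph $G$ has an \emph{odd $K_k$ minor} if it contains an odd model of $K_k$.

Following Chudnovsky and Seymour~\cite{CS}, a \emph{seagull} is an induced path with three vertices.  Its middle vertex is the \emph{center}, and the other two vertices are the \emph{ends}.
We identify a seagull with its vertex set.  A graph contains no seagull if and only if all its components are complete.  This gives the following.

\begin{observation}\label{obs:touch}
Let $G$ be a $2P_3$-free graph.
\begin{itemize}
\item[(i)] Any two disjoint sets of vertices, each containing a seagull, touch.
\item[(ii)] If $S$ is a seagull and $F\subseteq V(G)\setminus S$ does not touch $S$, then every component of $G[F]$ is complete.
\end{itemize}
\end{observation}

A vertex is \emph{simplicial} if its neighbors form a clique, or equivalently, if it is not the center of any seagull.
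We say that a graph is \emph{tame} if its non-simplicial vertices form a clique.

Let $H$ be a tame graph, let $Z$ be the clique of its non-simplicial vertices, and let $Q_1,\ldots,Q_r$ be the vertex sets of the components of $H-Z$.
Adjacent simplicial vertices have the same closed neighborhood.  Hence, for $i\in\{1,\ldots,r\}$, all vertices of $Q_i$ have the same closed neighborhood, which is a clique of the form
$$B_i=Q_i\cup Z_i,\qquad\text{where } Z_i\subseteq Z.$$
Let us also define $B_0=Z$.  We call $B_0,\ldots,B_r$ the \emph{bags} of $H$.  Every vertex lies in a bag.

\begin{observation}\label{obs:tame}
If $H$ is a tame graph with bags $B_0,\ldots,B_r$ and $U\subseteq V(H)$, then $\chi(H[U])=\max_{0\le i\le r}|U\cap B_i|$.
\end{observation}
\begin{proof}
The bags are cliques, which gives the lower bound.  For the upper bound, give distinct colors to the vertices of $U\cap Z$.
Then, for each $i\ge 1$, give the vertices of $U\cap Q_i$ distinct colors not used on $U\cap Z_i$.
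\end{proof}

We use Menger's theorem in the following form.  A set of vertices may serve as $X$ even if it intersects $A$ or $A'$.

\begin{theorem}[Menger]\label{thm:menger}
Let $A$ and $A'$ be sets of vertices of a directed graph.  There exists a family $\calP$ of pairwise vertex-disjoint directed paths from $A$ to $A'$,
each intersecting $A'$ only in its last vertex, and a set $X$ consisting of exactly one vertex from each path of $\calP$, such that every directed path from $A$ to $A'$ intersects $X$.
\end{theorem}

\section{Packing seagulls}\label{sec:packing}

A \emph{double} is a pair of disjoint seagulls whose centers are non-adjacent.  A graph with no double need not be tame, as shown by the $4$-cycle.
However, it can be made tame by deleting just one seagull and one further vertex.

\begin{lemma}\label{lem:one-more}
Let $G$ be a graph with no double, let $x$ and $x'$ be distinct non-adjacent non-simplicial vertices of $G$, and let $S$ be a seagull with center $x$.
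Then $x'\notin S$ and the graph $H=G-(S\cup\{x'\})$ is tame.
\end{lemma}
\begin{proof}
The ends of $S$ are adjacent to $x$, and thus $x'\notin S$.  Suppose for a contradiction that $H$ contains seagulls $T$ and $T'$ whose centers $y$ and $y'$ are distinct and non-adjacent.
Both $T$ and $T'$ are disjoint from $S$.  Since $G$ has no double, $x$ is adjacent to both $y$ and $y'$.

If $x'$ were adjacent to $y'$, then $xy'x'$ would be a seagull.  It is disjoint from $T$, since $x,x'\notin V(H)$ and $y'$ is not adjacent to $y$.  Thus, it would form a double with $T$.
Therefore, $x'$ is not adjacent to $y'$, and by symmetry it is not adjacent to $y$.

Let $S'$ be a seagull in $G$ with center $x'$.  None of $x$, $y$, and $y'$ is adjacent or equal to $x'$, and thus $S'$ is disjoint from the seagull $yxy'$.
These two seagulls form a double, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:packing}
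Every graph $G$ contains pairwise disjoint seagulls $S_1,\ldots,S_m$, for some $m\ge 0$, and a set $W$ of vertices such that
\begin{itemize}
\item $W$ contains the centers of $S_1,\ldots,S_m$ and none of their ends,
\item $W$ is the union of $\lceil m/2\rceil$ pairs of non-adjacent vertices, and
\item the graph $G-(W\cup S_1\cup\cdots\cup S_m)$ is tame.
\end{itemize}
\end{corollary}
\begin{proof}
Take a maximal family of pairwise vertex-disjoint doubles in $G$, say $j$ of them, and let $G'$ be obtained from $G$ by deleting their vertices.
If $G'$ is tame, then we use the $m=2j$ seagulls of these doubles, and we let $W$ be the set of their centers.
Otherwise, $G'$ has two non-adjacent non-simplicial vertices $x$ and $x'$.  Since $G'$ has no double, Lemma~\ref{lem:one-more} applies to it.
We add a seagull of $G'$ with center $x$ to the packing, so that $m=2j+1$, and we add the pair $\{x,x'\}$ to $W$.
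\end{proof}

\section{Placing vertices in slots}\label{sec:slots}

Throughout this section, $H$ is a tame graph, and $Z$, $Q_i$, $Z_i$, and $B_0,\ldots,B_r$ are as in Section~\ref{sec:prelim}.
We are also given a finite indexed family $\calC$ of cliques of $H$, called \emph{slots}.  Slots with different indices are considered different, even if they have the same vertices.
In the applications, each slot is an opportunity to reuse a color on one of its vertices.

A \emph{placement} is an injective function $\sigma$ from a subset of $V(H)$ to $\calC$ such that $v\in\sigma(v)$ for every vertex $v$ in its domain.
The vertices in the domain are \emph{placed}, and the slots in the image are \emph{used}.  Let $U_\sigma$ denote the set of vertices which are not placed.
We aim to make $\chi(H[U_\sigma])$ small.

For a clique $R$ of $H$, let $\calC_R$ denote the family of slots that intersect $R$.  Every placement satisfies $\chi(H[U_\sigma])\ge |R|-|\calC_R|$.
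If $H$ is complete, then this is the only obstruction, by Hall's theorem.  In general, we need a correction term.
An \emph{$R$-link} is one of the following objects:
\begin{itemize}
\item[(a)] a seagull in $H-R$, one of whose ends is adjacent to all vertices of $R$; or
\item[(b)] a quadruple $(x,y,C,C')$, where $x,y\in V(H)\setminus R$ are equal or adjacent and $C,C'\in \calC_R$ are possibly equal, such that
$x\in C'$, $y\notin C$, and $y$ has a neighbor in $C$.
\end{itemize}
The \emph{vertices} of a link of type (b) are $x$ and $y$, and its \emph{slots} are $C$ and $C'$.  A link of type (a) has no slots.
Two links are \emph{disjoint} if they have no common vertex and no common slot.  The goal of this section is to prove the following.

\begin{lemma}\label{lem:slots}
There exist a placement $\sigma$, a clique $R$ of $H$, and a set $\calL$ of pairwise disjoint $R$-links such that
$$\chi(H[U_\sigma])\le |R|-|\calC_R|+|\calL|.$$
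\end{lemma}

Let us fix a placement $\sigma$ minimizing
$$\Phi(\sigma)=\sum_{l=0}^r (r+2)^{|U_\sigma\cap B_l|}.$$
Let $U=U_\sigma$, let $f_l=|U\cap B_l|$ for $l\in\{0,\ldots,r\}$, and let $f=\max_l f_l$.  By Observation~\ref{obs:tame}, we have $\chi(H[U])=f$.
Choose an index $i$ with $f_i=f$, where \emph{we take $i=0$ if possible}, and let $B=B_i$.

Let $D$ be the directed graph on $V(H)$ with an arc from $u$ to $v$ whenever $u\neq v$, the vertex $v$ is placed, and $u\in\sigma(v)$.
The ends of each arc are adjacent in $H$, and no arc enters a vertex of $U$.
Suppose that $u_0\ldots u_s$ is a directed path in $D$ with $u_0\in U$ and $s\ge 1$.  Then we can \emph{shift} along this path: For each $a<s$, we assign to $u_a$ the slot $\sigma(u_{a+1})$, and we leave $u_s$ unplaced.
This gives a placement whose set of unplaced vertices is $(U\setminus\{u_0\})\cup\{u_s\}$.

\begin{observation}\label{obs:used}
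If a vertex $u$ is reachable from $U$ in $D$, then every slot containing $u$ is used.
\end{observation}
\begin{proof}
Otherwise, shift along a path from $U$ to $u$ (or do nothing if $u\in U$), and then assign an unused slot to $u$.
The new set of unplaced vertices is a proper subset of $U$, which contradicts the minimality of $\Phi(\sigma)$.
\end{proof}

Next, let us describe what prevents us from moving an unplaced vertex out of $B$.

\begin{lemma}\label{lem:exit}
Suppose that $D$ contains a directed path from a vertex $u\in U\cap B$ to a vertex $v\notin B$.  If $u$ and $v$ are adjacent in $H$,
then $i\neq 0$ and there exists $l\in\{1,\ldots,r\}\setminus\{i\}$ such that $u\in Z\setminus Z_l$, $v\in Z_l$, and $f_l\ge f-1$.
\end{lemma}
\begin{proof}
Shift along the path.  The number of unplaced vertices in $B_i$ drops from $f$ to $f-1$, which decreases $\Phi$ by $(r+1)(r+2)^{f-1}$.
The number of unplaced vertices in a bag $B_l$ increases only if $v\in B_l$ and $u\notin B_l$, and in that case it increases by one.
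There are at most $r$ such bags.  If all of them satisfied $f_l\le f-2$, then their total contribution to $\Phi$ would increase by at most $r(r+1)(r+2)^{f-2}$,
contradicting the minimality of $\Phi(\sigma)$.  Hence, there exists $l\neq i$ such that $v\in B_l$, $u\notin B_l$, and $f_l\ge f-1$.

Each vertex of $H-Z$ lies in exactly one bag, and this bag contains all its neighbors.  The vertex $u\in B_i$ has the neighbor $v\notin B_i$, and thus $u\in Z$.
Similarly, $v\in B_l$ has the neighbor $u\notin B_l$, and thus $v\in Z$.  Since $B_0=Z$, the conditions $v\notin B_i$ and $u\notin B_l$ imply that $i\ne 0$ and $l\neq 0$.
It follows that $v\in Z_l$ and $u\in Z\setminus Z_l$.
\end{proof}

We now apply Theorem~\ref{thm:menger} in $D$ to the sets $U\cap B$ and $V(H)\setminus B$, obtaining a family $\calP$ of paths and a set $X$.
Each path of $\calP$ has at least two vertices.  All its vertices except the first one are placed, and all its vertices except the last one lie in $B$.
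Lemma~\ref{lem:exit} enables us to extend these paths disjointly to non-neighbors of their first vertices.

\begin{lemma}\label{lem:partners}
There exist pairwise distinct vertices $y_P\in V(H)\setminus B$, for $P\in\calP$, such that $y_P$ is not adjacent to the first vertex of $P$, and either
\begin{itemize}
\item $y_P$ is the last vertex of $P$, or
\item $y_P$ is adjacent to the last vertex of $P$ and lies on no path of $\calP$.
\end{itemize}
\end{lemma}
\begin{proof}
If the ends of $P$ are non-adjacent, then let $y_P$ be its last vertex.  To each of the remaining paths, assign an index $l$ given by Lemma~\ref{lem:exit}, and let $\calP_l$ be the set of paths assigned the index $l$.

Suppose that $\calP_l\neq\emptyset$.  Then $i\neq 0$, and thus $f_0\le f-1\le f_l$ by the choice of $i$.  The first vertices of the paths of $\calP_l$ are distinct and belong to $U\cap (Z\setminus Z_l)$.  Therefore,
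$$|\calP_l|\le f_0-|U\cap Z_l|\le f_l-|U\cap Z_l|=|U\cap Q_l|.$$
Hence, we can choose distinct vertices $y_P\in U\cap Q_l$ for $P\in\calP_l$.  The neighbors of $y_P$ in $Z$ are exactly the vertices of $Z_l$, and thus $y_P$ is adjacent to the last vertex of $P$ and not to the first one.
Since $l\neq i$, we have $y_P\notin B$.  As $y_P$ is also unplaced, it lies on no path of $\calP$.  Finally, the sets $Q_l$ are pairwise disjoint, and thus all the chosen vertices are distinct.
\end{proof}

\noindent We can now construct the clique and the links.

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
Let $R$ be the set of vertices reachable in $D-X$ from $(U\cap B)\setminus X$.  Every directed path from $U\cap B$ to $V(H)\setminus B$ intersects $X$, and thus $R\subseteq B$.  In particular, $R$ is a clique.

Consider a slot $C\in\calC_R$ and a vertex $u\in C\cap R$.  By Observation~\ref{obs:used}, we have $C=\sigma(z)$ for some vertex $z$.
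Either $z=u$, or $D$ has an arc from $u$ to $z$.  In both cases, $z\in R\cup X$.  Hence, $|\calC_R|$ is at most the number of placed vertices in $R\cup X$.
The set $R\cup X$ contains all $f$ vertices of $U\cap B$, which are unplaced.  Consequently,
\begin{equation}\label{eq:count}
|\calC_R|\le |R|+|X|-f=|R|+|\calP|-\chi(H[U]).
\end{equation}
It remains to turn the paths of $\calP$ into pairwise disjoint $R$-links.

Let $P=u_0\ldots u_s$ be a path of $\calP$, let $u_a$ be its unique vertex in $X$, and let $y=y_P$ be given by Lemma~\ref{lem:partners}.
The vertices $u_0,\ldots,u_{a-1}$ belong to $R$.  None of $u_a,\ldots,u_s$ does, since $u_a\in X$, and from each later vertex we can reach $u_s\notin B$ in $D-X$.  Moreover, $y\notin R$, since $y\notin B$.

Let $b$ be the largest index such that $u_b$ is neither equal nor adjacent to $y$.  It exists, since $u_0$ has this property.
We have $b<s$, and thus $u_b\in B$.  By the choice of $b$, each of the vertices $u_{b+1},\ldots,u_s$ is equal or adjacent to $y$.
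Furthermore, $u_{b+1}\neq y$, since $u_{b+1}$ is adjacent to $u_b$.  Hence, $u_bu_{b+1}y$ is a seagull.  We distinguish two cases.
\begin{itemize}
\item If $b\ge a$, then this seagull is disjoint from $R$.  Its end $u_b$ belongs to the clique $B$, and thus it is adjacent to all vertices of $R$.  Hence, the seagull is an $R$-link of type (a).
\item If $b<a$, then let $x=u_a$, $C=\sigma(u_{b+1})$, and $C'=\sigma(u_a)$.  We have $u_b\in C\cap R$ and $u_{a-1}\in C'\cap R$, and thus $C,C'\in\calC_R$.
The vertex $x$ belongs to $C'$, and it is equal or adjacent to $y$ since $a>b$.  The vertex $y$ has the neighbor $u_{b+1}\in C$,
and $y\notin C$ since $C$ is a clique containing $u_b$.  Hence, $(x,y,C,C')$ is an $R$-link of type (b).
\end{itemize}
The vertices of the link belong to $V(P)\cup\{y_P\}$, and its slots are assigned by $\sigma$ to vertices of $P$.  Therefore, the links obtained from different paths are disjoint.
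Let $\calL$ be the set of these links.  Since $|\calL|=|\calP|$, the lemma follows from~\eqref{eq:count}.
\end{proof}

\section{Coloring $2P_3$-free graphs}\label{sec:coloring}

With Lemma~\ref{lem:slots} at hand, it remains to choose the slots and to check that each link pays for one branch set.

\begin{proof}[Proof of Theorem~\ref{thm:delete}(i)]
Let $S_1,\ldots,S_m$ and $W$ be given by Corollary~\ref{cor:packing}, and let $H$ be the tame graph $G-(W\cup S_1\cup\cdots\cup S_m)$.
By Observation~\ref{obs:touch}(i), the seagulls $S_1,\ldots,S_m$ form a model of $K_m$.  Hence $m\le t-1$, and $W$ is the union of at most $\lceil (t-1)/2\rceil$ pairs of non-adjacent vertices.

For $c\in\{1,\ldots,m\}$, let $F_c$ be the set of vertices of $H$ with no neighbor in $S_c$.  By Observation~\ref{obs:touch}(ii), the vertex set of each component of $H[F_c]$ is a clique.
We make each of these cliques a slot, and we say that this slot has \emph{color} $c$.  Let $\calC$ be the family of all these slots, and let $\sigma$, $R$, and $\calL$ be given by Lemma~\ref{lem:slots}.

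Give the color $c$ to both ends of $S_c$, and give each placed vertex $v$ the color of the slot $\sigma(v)$.
The placed vertices of color $c$ have no neighbor in $S_c$ and lie in distinct components of $H[F_c]$.  Thus, we obtain a proper $m$-coloring of $G-(W\cup U_\sigma)$.
By Lemma~\ref{lem:slots}, the graph $G-W$ is therefore $k$-colorable, where
$$k=m+|R|-|\calC_R|+|\calL|.$$
To finish the proof, it suffices to find a model of $K_k$ in $G$, since then $k\le t-1$.

Let $I$ be the set of colors $c$ such that $R\cap F_c\neq\emptyset$.  Since $R$ is a clique, for each $c\in I$ the set $R\cap F_c$ is contained in a single slot of color $c$.
Hence, $\calC_R$ contains exactly one slot of each color in $I$ and no other slots.  In particular, $|I|=|\calC_R|$.  We use the following $k$ branch sets:
\begin{itemize}
\item the sets $\{u\}$ for $u\in R$;
\item the seagulls $S_c$ for $c\in\{1,\ldots,m\}\setminus I$;
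\item the seagulls which are links of $\calL$ of type (a); and
\item for each link $(x,y,C,C')\in \calL$ of type (b), the set $\{x,y\}\cup S_c\cup S_{c'}$, where $c$ and $c'$ are the colors of $C$ and $C'$.
\end{itemize}
The links have no common vertices and no common slots.  Their slots belong to $\calC_R$, and thus they have distinct colors, all from $I$.  It follows that the branch sets are pairwise disjoint.

Consider a branch set $M=\{x,y\}\cup S_c\cup S_{c'}$ of the last kind.  The vertex $y$ has a neighbor in the component $C$ of $H[F_c]$, but does not belong to $C$.
Hence $y\notin F_c$, that is, $y$ has a neighbor in $S_c$.  The vertices $x$ and $y$ are equal or adjacent, and the seagulls $S_c$ and $S_{c'}$ are equal or touch.  Therefore, $G[M]$ is connected.
Moreover, every vertex $u\in R$ has a neighbor in $M$.  Indeed, if $u$ has no neighbor in $S_{c'}$, then $u\in R\cap F_{c'}\subseteq C'$, and thus $u$ is adjacent to the vertex $x\in C'$.

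Every vertex of $R$ also has a neighbor in each branch set of the second kind, by the definition of $I$, and in each branch set of the third kind, by the definition of a link.
The vertices of $R$ are pairwise adjacent.  Finally, each branch set of the last three kinds contains a seagull, and thus any two of them touch by Observation~\ref{obs:touch}(i).
Hence, the branch sets form a model of $K_k$.
\end{proof}

\section{Odd minors}\label{sec:odd}

If $\alpha(G)\le 3$, then the ends of the seagulls alone provide the edges between the branch sets.  This gives us control over the parities.

\begin{proof}[Proof of Theorem~\ref{thm:delete}(ii)]
Let us say that a tree in $G$ with a proper red--blue coloring is \emph{wide} if it has two red vertices that are non-adjacent in $G$.
Since $\alpha(G)\le 3$, any two disjoint wide trees are joined by an edge with both ends red.  Each seagull becomes a wide tree when we color its ends red and its center blue.

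Let $S_1,\ldots,S_m$ and $W$ be given by Corollary~\ref{cor:packing}, and let $H=G-(W\cup S_1\cup\cdots\cup S_m)$.  The seagulls form an odd model of $K_m$.  Hence $m\le t-1$, and $W$ has the required form.
For $c\in\{1,\ldots,m\}$, let $C_c$ be the set of vertices of $H$ adjacent to neither end of $S_c$.  Since $\alpha(G)\le 3$, this set is a clique.
Let $\sigma$, $R$, and $\calL$ be given by Lemma~\ref{lem:slots} for the slots $C_1,\ldots,C_m$.
For each $c$, the ends of $S_c$ together with the vertex placed in $C_c$ (if any) form an independent set.  Thus, as before, $G-W$ is $k$-colorable for
$k=m+|R|-|\calC_R|+|\calL|$, and it suffices to find an odd model of $K_k$.

We use the vertices of $R$ as one-vertex trees, colored red.  It remains to find $m-|\calC_R|+|\calL|$ wide trees, disjoint from each other and from $R$, such that every vertex of $R$ has a red neighbor in each of them.
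The seagulls $S_c$ with $C_c\cap R=\emptyset$ have this property, and so do the links of type (a).  Consider a link $(x,y,C_c,C_{c'})\in\calL$ of type (b).
\begin{itemize}
\item Suppose that $x\in C_c$.  Since $y\notin C_c$, the vertex $y$ is distinct from $x$, and thus adjacent to it.  Moreover, $y$ is adjacent to an end $e$ of $S_c$.
We add the edges $xy$ and $ye$ to the path $S_c$.  In the resulting tree, we color $x$ and the ends of $S_c$ red, and the other two vertices blue.
\item Suppose that $x\notin C_c$.  Then $c\neq c'$, since $x\in C_{c'}$, and $x$ is adjacent to an end $e$ of $S_c$.  Since $\alpha(G)\le 3$, some edge joins an end of $S_c$ to an end of $S_{c'}$.
We add this edge and the edge $xe$ to the paths $S_c$ and $S_{c'}$.  In the resulting tree, we color $x$, the center of $S_c$, and the ends of $S_{c'}$ red, and the other three vertices blue.
\end{itemize}
In both cases, the coloring of the tree is proper and has three pairwise non-adjacent red vertices.  Hence, the tree is wide, and since $\alpha(G)\le 3$, every vertex of $R$ has a red neighbor in it.
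The links are disjoint from each other, and their slots intersect $R$.  Thus, all the trees are pairwise disjoint, and they form an odd model of $K_k$.
\end{proof}

\noindent The coloring results now follow.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:odd}]
Let $W$ be given by Theorem~\ref{thm:delete}.  Color $G-W$ with $t-1$ colors, and use one further color for each of the pairs forming $W$.
The number of colors is at most $t-1+\lceil (t-1)/2\rceil=\lceil 3(t-1)/2\rceil$.
\end{proof}

\end{document}
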